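# Faster deterministic approximation of the supremum of Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $m$ vectors in $\mathbb R^d$, we approximate the expected supremum of the associated Gaussian process within a factor $1+\varepsilon$, deterministically, in time
$$\operatorname{poly}(d)\cdot m^{\min\{1/\varepsilon,\ \log^2 m\}\cdot\operatorname{polylog}(1/\varepsilon)}.$$
The best previous algorithm, due to Meka, has exponent $\widetilde O(1/\varepsilon^2)$. For fixed $\varepsilon$ the exponent improves quadratically, and the dependence of the running time on $1/\varepsilon$ drops from exponential to quasi-polynomial. We also obtain oblivious estimators of quasi-polynomial size for polyhedral semi-norms and for solid angles. The main tool is an identity for the covariance of a Gaussian vector conditioned on a cone.

## 1. Introduction

For $V=\{v_1,\dots,v_m\}\subset\mathbb R^d$ and a standard Gaussian vector $G$, let
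$$w(V)=\mathbb E\max_i\langle v_i,G\rangle .$$
Every finite centered Gaussian process has this form, and $\mathbb E\max_i|\langle v_i,G\rangle|=w(V\cup-V)$.

Ding, Lee and Peres (2012), motivated by cover times of graphs, used majorizing measures to approximate $w(V)$ within a constant factor in deterministic polynomial time. Meka (2015) achieved a factor $1+\varepsilon$ in time $\operatorname{poly}(d)\cdot m^{\widetilde O(1/\varepsilon^2)}$. To our knowledge that bound has not been improved. It is exponential in $1/\varepsilon^2$, whereas random sampling takes time polynomial in $1/\varepsilon$.

**Question 1.1.** Can $w(V)$ be approximated within a factor $1+\varepsilon$ in deterministic time $\operatorname{poly}(d,m,1/\varepsilon)$?

We give a positive answer up to a quasi-polynomial loss, and we also lower the exponent for fixed $\varepsilon$.

**Theorem 1.2.** *There is a deterministic algorithm that, given $v_1,\dots,v_m\in\mathbb R^d$ and $\varepsilon\in(0,1/2)$, computes a $(1+\varepsilon)$-factor approximation to $w(V)$ in time $\operatorname{poly}(d)\cdot m^{O(E)}$, where*
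$$E=\min\Big\{\frac{\log^4(1/\varepsilon)}{\varepsilon},\ \ \log^2m\cdot\log^5(1/\varepsilon)\Big\}.$$
*In particular, the time is at most $\operatorname{poly}(d)\cdot\exp(O(\log^8(m/\varepsilon)))$. The same holds for $\mathbb E\max_i|\langle v_i,G\rangle|$.*

We do not settle Question 1.1 itself, and we do not obtain an exponent independent of $\varepsilon$.

Two other lines of work are close to ours. The first constructs pseudorandom generators for intersections of $m$ halfspaces: see Harsha, Klivans and Meka (2012), Chattopadhyay, De and Servedio (2019), O'Donnell, Servedio and Tan (2022), and the recent account in Qin et al. (2026). These generators have seed length polylogarithmic in $m$ but polynomial in $1/\varepsilon$, so enumerating their seeds takes time exponential in $1/\varepsilon$.

The second is sparsification. Improving on De et al. (2024), Nadimpalli (2026) approximates the supremum by that of $\exp(O(1/\varepsilon^2))$ shifted variables. The shifts are defined by Gaussian integrals of the kind we wish to compute, so this does not directly give an algorithm. His proof, like ours, uses the convexity of the region on which a given vector attains the maximum.

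### 1.1. Applications to cover times and solid angles

Meka combined his algorithm with a theorem of Ding (2014) to approximate the cover time of bounded-degree graphs whose hitting time is $o(\text{cover time})$. On such graphs with $n$ vertices, Theorem 1.2 lowers the running time from $n^{\widetilde O(1/\varepsilon^2)}$ to $n^{\widetilde O(1/\varepsilon)}$.

Our method also applies to solid angles, or equivalently to orthant probabilities of centered Gaussian vectors with arbitrary covariance.

**Theorem 1.3.** *The Gaussian measure of a cone in $\mathbb R^d$ given by $m$ homogeneous linear inequalities can be computed to additive error $\varepsilon$ in deterministic time $\operatorname{poly}(d)\cdot\exp(O(\log^8(m/\varepsilon)))$.*

## 2. Outline of algorithm

Meka's algorithm embeds $V$ in dimension $O(\varepsilon^{-2}\log m)$ and then integrates over a grid. In general no smaller dimension preserves all distances (Larsen and Nelson, 2017). We instead average over a small family of maps. An individual map may distort distances by much more than $\varepsilon$, but the family preserves $w$ on average. There is one family for each term in the definition of $E$.

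### 2.1. Dimension reduction by random variances

After a Johnson–Lindenstrauss step, we give the coordinates independent random variances of mean one. All but $\widetilde O(1/\varepsilon)\log m$ of these variances are negligible. The resulting bias depends on how strongly the variances influence which vectors tie for the maximum. We show that the total influence is $O(\log m)$ in every dimension.

### 2.2. Oblivious estimators for polyhedral semi-norms

The second family consists of matrices with $\operatorname{polylog}(m/\varepsilon)$ independent rows. Each row matches the low moments of a Gaussian, and the rows carry geometrically decreasing weights. We replace the rows by Gaussian ones one at a time, using the later rows as smoothing noise.

This scheme follows the generators of Kane (2014, 2015) for polynomial threshold functions; see also Kelley and Meka (2022). The new step shows that the Gaussian measure of a slightly shifted cone is a low-degree polynomial in the shift, up to a very small error. No assumption on the angles between facets is needed.

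Both analyses rest on one fact. Conditioning a Gaussian on a convex cone of measure $p$ removes at most $2\log(1/p)$ from its total variance.

**Conventions.** Write $f(x)=\max_i\langle v_i,x\rangle$, $w=w(V)$, $L=\lceil\log m\rceil$ and $\lambda=\log(1/\varepsilon)$. We may assume that the $v_i$ are distinct, that $m\ge3$, and that $1/\varepsilon$ is a sufficiently large integer. Relative error $O(\varepsilon)$ suffices.

Translating $V$ does not change $w$, so we assume $0\in V$. Considering two vectors at a time gives
$$|v_i-v_{i'}|\le\sqrt{2\pi}\,w. \tag{2.1}$$
Thus $f\ge0$ and $f$ is $3w$-Lipschitz. Let $K_i=\{x:\langle v_i,x\rangle=f(x)\}$. These cones cover the space and overlap in null sets.

The letter $C$ denotes large absolute constants. Our estimates are nonnegative combinations of values of Lipschitz functions, and we omit the routine rounding of their nodes and weights.

## 3. Dimension reduction

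We use two known results. The first is the Sudakov–Fernique inequality: if $|v_i-v_{i'}|\le|v'_i-v'_{i'}|$ for all $i,i'$, then $w(V)\le w(V')$. The second is the following theorem, which we need only for $k\ge1/\varepsilon$.

**Theorem 3.1** (Meka, 2015, Theorem 2.1). *Let $\varphi$ be a semi-norm on $\mathbb R^k$ with $\mathbb E\varphi(G)\ge1$ and Lipschitz constant $k^{O(1)}$. Given oracle access to $\varphi$, one can approximate $\mathbb E\varphi(G)$ within a factor $1+\varepsilon$ in deterministic time $(1/\varepsilon)^{O(k)}$.*

Every nonzero semi-norm satisfies this normalization after rescaling.

We also need a Johnson–Lindenstrauss map that spreads each difference vector over the coordinates. The derandomization is in the manner of Engebretsen, Indyk and O'Donnell (2002) and Sivakumar (2002).

**Lemma 3.2.** *Let $D=\lceil CL/\varepsilon^2\rceil$. In deterministic time $\operatorname{poly}(d,m,1/\varepsilon)$ one can find a linear map $M:\mathbb R^d\to\mathbb R^D$ such that $w(MV)=(1\pm O(\varepsilon))w$ and the unit vector $u$ along each $M(v_i-v_{i'})$, $i\neq i'$, satisfies*
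$$\sum_{j:\ u_j^2>\beta/D}u_j^2\le\frac{\beta L}{D},\qquad\text{where }\beta=\Theta(\lambda). \tag{3.1}$$

*Proof.* Let $x$ be a normalized difference $(v_i-v_{i'})/|v_i-v_{i'}|$. Round its coordinates toward zero to multiples of $\varepsilon/d$, obtaining $\hat x$. Let $S$ be a random $D\times d$ sign matrix, and put $\xi=S\hat x$ and $t=8\log(2D/L)$. Consider the conditions
$$|\xi|^2=(1\pm\varepsilon)D|\hat x|^2,\qquad \sum_j\xi_j^2\,\mathbf 1[\xi_j^2>t]\le20L .$$
The first fails with probability at most $2e^{-\Omega(\varepsilon^2D)}$. For the second, $\mathbb Ee^{3\xi_j^2/8}\le2$ gives
$$\mathbb E\exp\big(\tfrac14\xi_j^2\mathbf 1[\xi_j^2>t]\big)\le1+2e^{-t/8}=1+L/D,$$
so it fails with probability at most $e^{-4L}$. The expected number of failures over all pairs is therefore less than one.

As $S$ is read row by row, each condition is tracked by partial sums that take $\operatorname{poly}(d,D)$ values. Conditional failure probabilities can thus be computed by dynamic programming. The method of conditional expectations then finds an $S$ with no failures.

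Take $M=S/\sqrt D$. Each $(Sx)_j$ is within $\varepsilon$ of $\xi_j$. Hence $|Mx|=1\pm O(\varepsilon)$, and Sudakov–Fernique gives the claim about $w$. Moreover, $u_j^2>8t/D$ implies $\xi_j^2>t$ and $u_j^2\le8\xi_j^2/D$. So (3.1) holds with $\beta=\max\{8t,160\}$. ∎

Replace $V$ by $MV$. For $a\in[0,\infty)^D$ define
$$W(a)=\mathbb Ef(\sqrt{a_1}G_1,\dots,\sqrt{a_D}G_D).$$
Since $f$ is convex and positively homogeneous,
$$W(\mathbf 1)=w,\qquad W(ta)=\sqrt t\,W(a),\qquad W(a)\le W(a+a')\le W(a)+W(a'). \tag{3.2}$$

**Lemma 3.3.** *Let $b=\lfloor\varepsilon D/(5\beta L\lambda)\rfloor$, so that $b=\Theta(1/(\varepsilon\lambda^2))$. Let $a_j=b\,\zeta_j^{\,b-1}$, where the $\zeta_j$ are independent and uniform on $[0,1]$. Then $\mathbb EW(a)=(1\pm O(\varepsilon))w$.*

We defer the proof to Section 6 and first derive the algorithm.

**Theorem 3.4.** *One can approximate $w$ within a factor $1+\varepsilon$ in deterministic time $\operatorname{poly}(d)\cdot m^{O(\lambda^4/\varepsilon)}$.*

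*Proof.* Round each $a_j$ down to a multiple $\hat a_j$ of $\varepsilon^2$. By (3.2), $0\le W(a)-W(\hat a)\le\varepsilon w$. Also
$$\Pr[\hat a_j\ne0]=1-(\varepsilon^2/b)^{1/(b-1)}\le\frac{\log(b/\varepsilon^2)}{b-1}=O(\varepsilon\lambda^3).$$
Let $k=\lceil CL\lambda^3/\varepsilon\rceil$. By Chernoff's bound, $\hat a$ has more than $k$ nonzero entries with probability at most $2^{-k}$. Since $W(\hat a)\le\sqrt b\,w$, these outcomes contribute at most $\varepsilon w$.

There are at most $\binom{D}{\le k}(b/\varepsilon^2)^k=(1/\varepsilon)^{O(k)}$ other outcomes, and their probabilities are explicit. For each of them, $2W(\hat a)$ is the Gaussian mean of the semi-norm $x\mapsto f(\sqrt{\hat a}\,x)+f(-\sqrt{\hat a}\,x)$, where products are coordinatewise. This semi-norm depends on at most $k$ coordinates. Estimate each mean by Theorem 3.1 and take the weighted sum. The time needed is $(1/\varepsilon)^{O(k)}=m^{O(\lambda^4/\varepsilon)}$. ∎

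## 4. Oblivious estimators for polyhedral semi-norms

Meka (2015) showed that an oblivious estimator for all semi-norms on $\mathbb R^k$ needs $(1/\varepsilon)^{\Omega(k)}$ points. Far fewer suffice when the number of linear pieces is bounded.

**Theorem 4.1.** *Given $m,k,\varepsilon$, one can construct a multiset $S\subset\mathbb R^k$ and a number $\rho>0$ in time $\exp(O(L^3\log^5(kL/\varepsilon)))$ such that, for every $V\subset\mathbb R^k$ with $0\in V$ and $|V|\le m$,*
$$\rho\sum_{x\in S}\max_{v\in V}\langle v,x\rangle=(1\pm\varepsilon)\,w(V).$$

Call a random vector a *$Q$-design* if its moments of degree at most $Q$ equal those of a standard Gaussian vector. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The following lemma is proved in Section 7.

**Lemma 4.2.** *Let $q\ge2$ be an integer, $Q=16qL$ and $\delta=10^{-6}/(qL^2)$. Let $C_i\subset\mathbb R^N$ be at most $m$ cones, each given by at most $m$ homogeneous linear inequalities, whose Gaussian measures sum to at most one. Put $P_i(z)=\Pr[G+z\in C_i]$. There are polynomials $R_i$ of degree less than $Q$ such that*
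$$\sum_i\big\|P_i(AX)-R_i(AX)\big\|_2\le4e^{-q}$$
*for every $Q$-design $X$ and every linear map $A$ into $\mathbb R^N$ of operator norm at most $\sqrt\delta$.*

*Proof of Theorem 4.1.* Let $q=\lceil C\log(kL/\varepsilon)\rceil$ and take $Q,\delta$ as in the lemma. Put $h=\lceil30q/\delta\rceil$ and $n=qh=O(q^3L^2)$.

Take independent standard Gaussian scalars $g_s$, standard Gaussian vectors $Z_s\in\mathbb R^k$ and $Q$-designs $X_s\in\mathbb R^k$. Define
$$Y=\sum_{s=1}^ne^{-s/h}g_sX_s,\qquad H_t=\sum_{s=1}^te^{-s/h}g_sX_s+\sum_{s=t+1}^{n+h}e^{-s/h}g_sZ_s .$$
By homogeneity,
$$\mathbb Ef(H_0)=\kappa w,\qquad \kappa=\mathbb E\Big(\sum_{s\le n+h}e^{-2s/h}g_s^2\Big)^{1/2}\ge\frac12 .$$
At the other end, $\mathbb E|H_n-Y|\le\sqrt{hk}\,e^{-q}$.

*One replacement.* Fix $1\le t\le n$, and condition on $X_1,\dots,X_{t-1}$ and on $g_t,\dots,g_{n+h}$. We leave $g_1,\dots,g_{t-1}$ random, so that the regions below are cones with apex at the origin. Put
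$$\eta=e^{-t/h}g_t,\qquad \tau^2=\sum_{s=t+1}^{n+h}e^{-2s/h}g_s^2,$$
and define a surjective linear map $T:\mathbb R^{t-1}\times\mathbb R^k\to\mathbb R^k$ by
$$T(y,x)=\sum_{s<t}e^{-s/h}y_sX_s+\tau x .$$
Let $\psi(x)=\mathbb Ef(TG+\eta x)$. The conditional means of $f(H_t)$ and $f(H_{t-1})$ are $\mathbb E\psi(X_t)$ and $\mathbb E\psi(Z_t)$. With $C_i=T^{-1}K_i$ and $Ax=(0,\eta x/\tau)$, differentiating along a segment gives
$$\psi(x)-\psi(0)=\eta\int_0^1\sum_i\langle v_i,x\rangle P_i(\theta Ax)\,d\theta. \tag{4.1}$$

Except with probability $2e^{-q}$, we have $g_t^2\le2q$ and $\sum_{s=t+1}^{t+h}g_s^2\ge h/2$. In that case $\|A\|^2\le4e^2q/h\le\delta$. Replacing each $P_i$ by $R_i$ turns (4.1) into a polynomial of degree at most $Q$, which has the same mean under $X_t$ and $Z_t$. Since $\|\langle v_i,X\rangle\|_2\le3w$ for every design $X$, Cauchy–Schwarz and Lemma 4.2 give
$$|\mathbb E\psi(X_t)-\mathbb E\psi(Z_t)|\le24|\eta|\,w\,e^{-q}.$$
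On the exceptional event we use the Lipschitz bound $6|\eta|w\sqrt k$. Removing the conditioning, and using $\mathbb E\eta^2\le1$, shows that one replacement costs $O(w\sqrt k\,e^{-q/2})$. Therefore
$$|\mathbb Ef(Y)-\kappa w|=O(n\sqrt k\,e^{-q/2})\,w. \tag{4.2}$$

*Discretization.* Choose a prime $p\in(k,2k]$. For $y$ uniform in $[0,1)^Q$, let $X$ have coordinates
$$\Phi^{-1}\Big(\sum_{r=0}^{Q-1}(j^r\bmod p)\,y_r\ \bmod 1\Big),\qquad j=1,\dots,k,$$
where $\Phi$ is the Gaussian distribution function. Any $\min(Q,k)$ rows of the integer matrix $(j^r\bmod p)$ are independent modulo $p$, and hence over $\mathbb R$. An integer matrix of full row rank maps the uniform measure on a torus to the uniform measure. So the coordinates of $X$ are $Q$-wise independent standard Gaussians, and $X$ is a $Q$-design.

Generate each $g_s$ by $\Phi^{-1}$ as well. Then $Y$ is a function of $n(Q+1)$ uniform variables. Clip $\Phi^{-1}$ to $[-2\sqrt q,2\sqrt q]$, which makes it $e^{O(q)}$-Lipschitz, and round the uniform variables to a grid of mesh about $e^{-Cq}$. Each scalar changes by $O(e^{-q})$ in $L^2$; this includes the rare event that rounding moves a sum across an integer. The resulting vector $\widehat Y$ satisfies
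$$\mathbb E|Y-\widehat Y|=O(n\sqrt k\,e^{-q}). \tag{4.3}$$
It is uniform on an explicit multiset $S$ of size $e^{O(qnQ)}=e^{O(q^5L^3)}$.

The same discretization of $g_1,\dots,g_{n+h}$ computes $\hat\kappa=\kappa\pm O(\sqrt n\,e^{-q})$. Take $\rho=1/(\hat\kappa|S|)$. The theorem follows from (4.2), (4.3) and the choice of $q$. ∎

*Proof of Theorem 1.3.* Let $K$ be the cone. Restricting to the span of its normals, we may assume that it lies in $\mathbb R^k$ with $k\le m$. Run the construction above with $q=\lceil C\log(m/\varepsilon)\rceil$.

The probability $\Pr[H_0\in K]$ is the Gaussian measure of $K$. By Lemma 4.2 for the single cone $T^{-1}K$, each replacement changes this probability by at most $10e^{-q}$. Also $\Delta:=\mathbb E|H_n-\widehat Y|=O(n\sqrt k\,e^{-q})$.

Let $u$ be one of the $m$ unit normals. By the Paley–Zygmund inequality, some $s\le h$ has $\langle u,X_s\rangle^2\ge1/2$, except with probability $(11/12)^h$. Given such rows, $\langle u,H_n\rangle$ has bounded density. Hence, except with probability $O(m\sqrt\Delta+m(11/12)^h)$, the point $H_n$ is farther than $\sqrt\Delta$ from all $m$ hyperplanes and within $\sqrt\Delta$ of $\widehat Y$. So $\Pr[\widehat Y\in K]$ is the required estimate. ∎

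## 5. Gaussian measure of cones

Let $F\subset\mathbb R^N$ be a polyhedral cone of any dimension. Integrating with respect to Lebesgue measure on its span, put
$$\gamma_F(z)=(2\pi)^{-\dim F/2}\int_Fe^{-|y-z|^2/2}\,dy\quad(z\in\mathbb R^N),\qquad p_F=\gamma_F(0).$$
For $F=\{0\}$ we use counting measure. Let $Y_F$ be a standard Gaussian vector of $\operatorname{span}F$ conditioned on $F$. Write $c_F$ for its mean and $\Gamma_F$ for its $N\times N$ covariance matrix. For a facet $F'$ of $F$, let $n_{F'}\in\operatorname{span}F$ be the outer unit normal.

**Lemma 5.1.**

(a) $|c_F|^2\le2\log(1/p_F)$.

(b) $\gamma_F(z)\le\min\{1,\ p_Fe^{\langle c_F,z\rangle}\}$, *and* $\Gamma_F\preceq I$.

(c) $\operatorname{Tr}(I-\Gamma_F)=\operatorname{codim}F+|c_F|^2$.

(d) *There is a subspace $U_F\subseteq\operatorname{span}F$, of codimension at most $\operatorname{codim}F+4\log(1/p_F)$ in $\mathbb R^N$, whose orthogonal projection $\Pi$ satisfies*
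$$\frac1{\sqrt{2\pi}}\sum_{F'}p_{F'}\,|\Pi n_{F'}|\le3p_F\log(1/p_F).$$

*Proof.* We drop the subscript $F$.

(a) Jensen's inequality gives $e^{|c|^2}\le\mathbb Ee^{\langle c,Y\rangle}\le e^{|c|^2/2}/p$.

(b) The bound by one is immediate. By Prékopa's theorem that marginals of log-concave functions are log-concave, $\log\gamma$ is concave. Its gradient at $0$ is $c$, and its Hessian there is $\Gamma-I$.

(c) Conditioning on a cone does not change the law of the length of a Gaussian vector. So $\operatorname{Tr}\Gamma+|c|^2=\mathbb E|Y|^2=\dim F$.

(d) Let $U$ be spanned by the eigenvectors of $\Gamma$ with eigenvalue at least $1/2$. By (b) and (c), at most $2|c|^2$ eigenvalues on $\operatorname{span}F$ are below $1/2$. With (a), this bounds the codimension.

A nonnegative random variable with a log-concave density has variance at most its squared mean (Karlin, Proschan and Barlow, 1961). Applying this to $-\langle n_{F'},Y\rangle$ gives
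$$\tfrac12|\Pi n_{F'}|^2\le\langle n_{F'},\Gamma n_{F'}\rangle\le\langle n_{F'},c\rangle^2 .$$
The divergence theorem gives $pc=-(2\pi)^{-1/2}\sum_{F'}p_{F'}n_{F'}$. Take the inner product with $c$. Since every $\langle n_{F'},c\rangle$ is nonpositive,
$$\frac1{\sqrt{2\pi}}\sum_{F'}p_{F'}|\langle n_{F'},c\rangle|=p|c|^2 .$$
The last two displays and (a) prove the claim, because $2\sqrt2\le3$. ∎

## 6. Proof of Lemma 3.3

We first differentiate $W$, using the classical Gaussian interpolation formula that underlies Slepian's lemma.

Call $F$ a *wall* if it is the common facet of two full-dimensional cones $K_i$ and $K_{i'}$. There are at most $m^2/2$ walls. Write $v_i-v_{i'}=d_Fu_F$ with $d_F>0$ and $|u_F|=1$. For $a\in(0,\infty)^D$, let $\phi_a$ be the density of $\mathcal N(0,\operatorname{diag}a)$, and set
$$\omega_F(a)=d_F\int_F\phi_a,\qquad |u|_a^2=\sum_ja_ju_j^2 .$$
Below, $\partial_j$ means $\partial/\partial a_j$. We have $\partial_j\phi_a=\frac12\partial^2\phi_a/\partial y_j^2$. Integrating by parts once, and then applying the divergence theorem on each $K_i$, gives
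$$\partial_jW=\frac12\sum_Fu_{F,j}^2\,\omega_F. \tag{6.1}$$

**Lemma 6.1.** *If $0<s\le1$ and all $a_j\ge s$, then*
$$\sum_F\omega_F(a)\le\frac{W(a)}s,\qquad \sum_F\sum_j|a_j\partial_j\omega_F(a)|\le\frac{9L\,(W(a)+w)}s .$$

*Proof.* The function $W$ is homogeneous of degree $1/2$, so (6.1) gives $W=\sum_F|u_F|_a^2\,\omega_F$. This proves the first bound.

For the second, let $\tilde F=(\operatorname{diag}a)^{-1/2}F$, a cone of codimension one. Write $p,Y,c,\Gamma$ for its data from Section 5. Differentiating under the integral gives $a_j\partial_j\omega_F=\frac12\omega_F(\mathbb EY_j^2-1)$. By Lemma 5.1,
$$\sum_j|\mathbb EY_j^2-1|\le|c|^2+\operatorname{Tr}(I-\Gamma)=1+2|c|^2\le1+4\log(1/p).$$
If $p\ge m^{-4}$, then $\log(1/p)\le4L$. Otherwise, we use (2.1) to get
$$\omega_F=\frac{d_F\,p}{\sqrt{2\pi}\,|u_F|_a}\le\frac{wp}{s},$$
and so $\omega_F\log(1/p)\le w\sqrt p/s\le w/(sm^2)$. Summing over the walls gives at most $(\frac12+8L)W/s+w/s$. ∎

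*Proof of Lemma 3.3.* Integration by parts in $\zeta_j$ gives the Stein-type identity
$$\mathbb E[(a_j-1)\psi(a_j)]=(b-1)\,\mathbb E[a_j(1-a_j/b)\psi'(a_j)] \tag{6.2}$$
for $\psi\in C^1[0,b]$. Let $a^\theta=(1-\theta)\mathbf 1+\theta a$ and $J(\theta)=\mathbb EW(a^\theta)$. For $\theta<1$, (6.1) gives
$$J'(\theta)=\frac12\sum_F\sum_ju_{F,j}^2\,\mathbb E[(a_j-1)\,\omega_F(a^\theta)].$$

For terms with $u_{F,j}^2>\beta/D$, use $|a_j-1|\le b$ and (3.1). For the other terms, (6.2) and $\theta a_j\le a_j^\theta$ bound the expectation in absolute value by $b\,\mathbb E|a_j^\theta\,\partial_j\omega_F(a^\theta)|$. Lemma 6.1 with $s=1-\theta$ now yields
$$|J'(\theta)|\le\frac{b\beta L}{2D}\cdot\frac{J+9(J+w)}{1-\theta}\le\frac\varepsilon\lambda\cdot\frac{J+w}{1-\theta}.$$
Thus $\log(J+w)$ changes by at most $2\varepsilon$ on $[0,1-\varepsilon^2]$. Since $J(0)=w$, we obtain $J(1-\varepsilon^2)=(1\pm O(\varepsilon))w$. Finally, (3.2) gives
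$$0\le J(1-\varepsilon^2)-\sqrt{1-\varepsilon^2}\;\mathbb EW(a)\le\varepsilon w .\qquad∎$$

## 7. Proof of Lemma 4.2

We split the shift at each face $F$ into two parts. The part orthogonal to $U_F$ has low rank, so Taylor expansion handles it. The part in $U_F$ produces a sum over the facets of $F$, which is small by Lemma 5.1(d). We then repeat the argument on those facets.

Put $\ell=4qL$, so that $Q=4\ell$. If $C_i$ is not full-dimensional, then $P_i=0$ and we take $R_i=0$. For the other cones, $P_i=\gamma_{C_i}$.

Let $z=AX$. Matching moments gives, for every even $p\le Q$, every vector $u$ and every contraction $B$,
$$\|\langle u,z\rangle\|_p\le\sqrt{\delta p}\,|u|,\qquad \big\||Bz|\big\|_p\le\sqrt{\delta(\operatorname{rank}B+p)}. \tag{7.1}$$

**The expansion.** For $u\in\operatorname{span}F$, the divergence theorem gives
$$\gamma_F(x)=\gamma_F(x-u)-\frac1{\sqrt{2\pi}}\sum_{F'}\langle n_{F'},u\rangle\int_0^1\gamma_{F'}(x-(1-\theta)u)\,d\theta. \tag{7.2}$$

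A *flag* of length $r$ is a sequence $\sigma=(F_0,\dots,F_r)$ in which $F_0$ is one of the $C_i$ and each $F_s$ is a facet of $F_{s-1}$, with outer normal $n_s$. Its *children* are its extensions of length $r+1$. Let $\Pi_s$ be the orthogonal projection onto $U_{F_0}\cap\dots\cap U_{F_s}$. For $\theta\in[0,1]^r$, define contractions
$$B_0=I,\qquad B_s=(I-(1-\theta_s)\Pi_{s-1})B_{s-1}.$$
The subspaces are nested, so $\Pi_rB_r=\theta_1\cdots\theta_r\Pi_r$.

Let $\mu_r$ be the measure $\prod_s\theta_s^{r-s}\,d\theta$ on $[0,1]^r$, which has mass $1/r!$. Define
$$\Lambda_\sigma(z)=\prod_{s=1}^r\frac{-\langle\Pi_{s-1}n_s,z\rangle}{\sqrt{2\pi}},\qquad \alpha_\sigma=\prod_{s=1}^r\frac{|\Pi_{s-1}n_s|}{\sqrt{2\pi}},$$
$$\mathcal E_\sigma(z)=\Lambda_\sigma(z)\int\gamma_{F_r}(B_rz)\,d\mu_r,\qquad \mathcal D_\sigma(z)=\Lambda_\sigma(z)\int\gamma_{F_r}\big((I-\Pi_r)B_rz\big)\,d\mu_r .$$
For the flag $(C_i)$ of length zero, $\mathcal E_\sigma=P_i$. Applying (7.2) with $x=B_rz$ and $u=\Pi_rB_rz$ gives
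$$\mathcal E_\sigma=\mathcal D_\sigma+\sum_{\sigma'\text{ child of }\sigma}\mathcal E_{\sigma'} .$$

Starting from length zero, expand a flag by this identity whenever $r<q$ and $p_{F_r}\ge e^{-\ell}$. Call the flags that are reached but not expanded *terminal*. Then $P_i$ is the sum of $\mathcal D_\sigma$ over the expanded flags starting at $C_i$, plus the sum of $\mathcal E_\sigma$ over the terminal ones.

Each face has at most $m$ facets, so at most $m^{q+2}\le e^{\ell/2}$ flags are reached in total. By Hölder's inequality and (7.1),
$$\|\Lambda_\sigma(z)\|_4\le\alpha_\sigma(4\delta q)^{r/2}\le1. \tag{7.3}$$

**Expanded flags are nearly polynomials.** For any cone $F$ and vector $x$, the function $t\mapsto\gamma_F(tx)$ is entire, with modulus at most $e^{(\operatorname{Im}t)^2|x|^2/2}$. Apply Cauchy's estimate on circles of radius $\sqrt\ell/|x|$ about real points. It shows that $\gamma_F(x)$ differs from its Taylor polynomial of degree $\ell-1$ at the origin by at most $(e|x|^2/\ell)^{\ell/2}$.

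Substitute this Taylor polynomial for $\gamma_{F_r}$ in each $\mathcal D_\sigma$. Let $R_i$ be the resulting sum over the expanded flags starting at $C_i$. It has degree less than $q+\ell\le Q$, and it does not depend on $A$ or $X$.

For an expanded flag, Lemma 5.1(d) gives $\operatorname{rank}(I-\Pi_r)\le q(q+4\ell)\le5q\ell$. By (7.3), Hölder's inequality and (7.1) with $p=4\ell$, the substitution changes $\mathcal D_\sigma(z)$ in $L^2$ by at most
$$\big(e\delta(5q+4)\big)^{\ell/2}\le e^{-\ell}.$$
The total over all flags is at most $e^{-\ell/2}\le e^{-q}$.

**Terminal flags are small.** Fix a cone $F$ and a contraction $B$, and write $t=\log(1/p_F)$. By (7.1) and Markov's inequality, $\langle c_F,Bz\rangle\le e\sqrt{\delta Q}\,|c_F|$ except with probability $e^{-Q}$. When this bound holds, Lemma 5.1(a), (b) and the inequality $e\sqrt{8\delta}\,\ell\le q$ give
$$\gamma_F(Bz)\le\exp\big(-t+q\sqrt{t/\ell}\big)\le e^q\max\{p_F,e^{-\ell}\}.$$
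For $t>\ell$, the last step uses $\sqrt{t/\ell}\le t/\ell$ and $q\le\ell$. Since $\gamma_F\le1$ everywhere,
$$\|\gamma_F(Bz)\|_4\le e^q\max\{p_F,e^{-\ell}\}+e^{-\ell}.$$

A terminal flag has either $p_{F_r}<e^{-\ell}$ or $r=q$. Together with (7.3), this gives
$$\sum_{\sigma\text{ terminal}}\|\mathcal E_\sigma(z)\|_2\le e^{\ell/2}\big(e^{q-\ell}+e^{-\ell}\big)+\frac{e^q(4\delta q)^{q/2}}{q!}\,M_q, \tag{7.4}$$
where $M_r$ is the sum of $\alpha_\sigma p_{F_r}$ over the reached flags of length $r$. The first term is at most $2e^{-q}$.

By hypothesis $M_0\le1$. The range of $\Pi_r$ lies in $U_{F_r}$, and an expanded flag has $\log(1/p_{F_r})\le\ell$. So Lemma 5.1(d) gives $M_{r+1}\le3\ell M_r$, and hence $M_q\le(12qL)^q$. Since $q!\ge(q/e)^q$, the second term of (7.4) is at most
$$\big(24e^2L\sqrt{\delta q}\big)^q=\big(24e^2\cdot10^{-3}\big)^q\le e^{-q}.$$
The errors from expanded and terminal flags sum to at most $4e^{-q}$. ∎

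## 8. An approximation scheme for the supremum

*Proof of Theorem 1.2.* If the first term in the definition of $E$ is the smaller one, use Theorem 3.4.

Otherwise $\log m=O(1/\varepsilon)$. Apply Lemma 3.2, and then apply Theorem 4.1 in dimension $k=O(L/\varepsilon^2)$. Here $\log(kL/\varepsilon)=O(\lambda)$, so the total time is
$$\operatorname{poly}(d)\cdot e^{O(L^3\lambda^5)}=\operatorname{poly}(d)\cdot m^{O(\log^2m\,\log^5(1/\varepsilon))}.$$
For absolute values, apply the result to $V\cup-V$. ∎

## References

- Chattopadhyay, E., De, A. and Servedio, R. A. (2019). Simple and efficient pseudorandom generators from Gaussian processes. *CCC*.
- De, A., Nadimpalli, S., O'Donnell, R. and Servedio, R. A. (2024). Sparsifying suprema of Gaussian processes. arXiv:2411.14664.
- Ding, J. (2014). Asymptotics of cover times via Gaussian free fields: bounded-degree graphs and general trees. *Ann. Probab.* 42, 464–496.
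- Ding, J., Lee, J. R. and Peres, Y. (2012). Cover times, blanket times, and majorizing measures. *Ann. of Math.* 175, 1409–1471.
- Engebretsen, L., Indyk, P. and O'Donnell, R. (2002). Derandomized dimensionality reduction with applications. *SODA*.
- Harsha, P., Klivans, A. and Meka, R. (2012). An invariance principle for polytopes. *J. ACM* 59.
- Kane, D. M. (2014). A pseudorandom generator for polynomial threshold functions of Gaussian with subpolynomial seed length. *CCC*.
- Kane, D. M. (2015). A polylogarithmic PRG for degree 2 threshold functions in the Gaussian setting. *CCC*.
- Karlin, S., Proschan, F. and Barlow, R. E. (1961). Moment inequalities of Pólya frequency functions. *Pacific J. Math.* 11, 1023–1033.
- Kelley, Z. and Meka, R. (2022). Random restrictions and PRGs for PTFs in Gaussian space. *CCC*.
- Larsen, K. G. and Nelson, J. (2017). Optimality of the Johnson–Lindenstrauss lemma. *FOCS*.
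- Meka, R. (2015). A polynomial time approximation scheme for computing the supremum of Gaussian processes. *Ann. Appl. Probab.* 25, 465–476.
- Nadimpalli, S. (2026). Optimal sparsification of Gaussian processes. arXiv:2606.19763.
- O'Donnell, R., Servedio, R. A. and Tan, L.-Y. (2022). Fooling polytopes. *J. ACM* 69.
- Qin, M., Yao, P., Zhao, M. and Zhou, H. (2026). Fooling thresholds of halfspaces. arXiv:2609.21329.
- Sivakumar, D. (2002). Algorithmic derandomization via complexity theory. *STOC*.
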